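\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{definition}{Definition}
\newcommand{\net}{\mathcal{N}}

\title{Lower Bounds for\\ Circular-arc Coloring and Disjoint Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garey, Johnson, Miller, and Papadimitriou [1980] decide whether a circular-arc graph is $k$-colorable in $2^{O(k\log k)}n^{O(1)}$ time. We prove that this dependence on~$k$ is optimal under the exponential time hypothesis, and that the problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Both lower bounds also hold for finding $k$ vertex-disjoint paths in an interval graph, which settles the kernelization of that problem on interval and chordal graphs. We view a coloring as a sequence of optional exchanges. We show that such sequences can be programmed to produce any prescribed set of permutations.
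\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout. We write $[n]$ for $\{1,\ldots,n\}$ and $S_n$ for the set of its permutations. Logarithms are to base two. A \emph{$k$-coloring} gives each vertex one of $k$ colors so that adjacent vertices receive different colors. Given $k$ pairs of vertices, a \emph{linkage} consists of $k$ vertex-disjoint paths, one joining each pair.

A \emph{circular-arc model} of a graph represents its vertices by closed arcs of a circle, with edges corresponding exactly to intersecting pairs. An \emph{interval model} does the same with closed intervals of a line. The graphs having such models are the \emph{circular-arc graphs} and the \emph{interval graphs}. Every interval graph is \emph{chordal}, i.e., it has no induced cycle of length four or more.

Coloring separates the two classes. A left-to-right sweep colors an interval graph optimally, whereas Garey et al.~\cite{gjmp} proved the problem NP-complete on circular-arc graphs. They also gave an algorithm that tests an $n$-vertex circular-arc model for $k$-colorability in $O(n\cdot k!\cdot k\log k)$ time. It cuts the circle and maintains all permutations that the colors can undergo. To our knowledge, the factor $k!$ has been neither lowered to $2^{o(k\log k)}$ nor shown to be necessary.

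\begin{problem}\label{prob:time}
Can $k$-colorability of circular-arc graphs be decided in $2^{o(k\log k)}n^{O(1)}$ time?
\end{problem}

Lokshtanov, Marx, and Saurabh~\cite{lms} ruled out running times of this form for coloring and for linkages in general graphs, with vertex cover number and treewidth as the respective parameters. Those results say nothing about our two classes.

The linkage problem is NP-complete on interval graphs~\cite{ns} and fixed-parameter tractable on chordal graphs~\cite{kt}. A \emph{polynomial kernel} is a polynomial-time algorithm that shrinks an instance to an equivalent one of size $k^{O(1)}$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is none for linkages in general graphs~\cite{bty} or in planar graphs~\cite{wz}. On the other hand, polynomial kernels have been found for split graphs~\cite{hhls} and for well-partitioned chordal graphs~\cite{ajkl}, and have since been improved~\cite{cgwz}. This line of work leaves chordal graphs, and even interval graphs, unresolved.

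\begin{problem}\label{prob:kernel}
Does the linkage problem have a polynomial kernel on chordal graphs, or at least on interval graphs? Does $k$-coloring have one on circular-arc graphs?
\end{problem}

We answer both problems in the negative. We phrase the last step of our coloring reductions (Lemma~\ref{lem:flip}) using the transformation of McConnell~\cite{mcconnell}, in the form given by Cao and Krawczyk~\cite{ck}. To \emph{flip} an arc is to replace it by the other arc with the same endpoints. Flipping the set $K$ of arcs through one point leaves an interval model. An interval \emph{doubly extends} another if it contains the other in its interior. For $v\in K$ and $u\notin K$, the flipped model records adjacency as follows:
\begin{equation}\label{eq:sharp}
\text{$u$ and $v$ are nonadjacent if and only if $I(v)$ doubly extends $I(u)$.}\tag{$\sharp$}
\end{equation}
Cao and Krawczyk use this condition to find obstructions to being a circular-arc graph. We use it to build instances: we design an interval model and then flip $K$ back.

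By~\eqref{eq:sharp}, a color class that meets $K$ is a flipped interval together with disjoint intervals inside it. When the circle is covered evenly, such a class is a route from one end of the flipped interval to the other. We call the two problems \textsc{Circular-arc Coloring} and \textsc{Interval Linkage}; the parameter is $k$, and a model may be supplied with the input.

\begin{theorem}\label{thm:eth}
Unless the exponential time hypothesis fails, neither \textsc{Circular-arc Coloring} nor \textsc{Interval Linkage} can be solved in $2^{o(k\log k)}n^{O(1)}$ time.
\end{theorem}

\begin{theorem}\label{thm:kernel}
Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, neither \textsc{Circular-arc Coloring} nor \textsc{Interval Linkage} has a polynomial kernel. Both problems are $\mathrm{WK}[1]$-hard.
\end{theorem}

Hardness for $\mathrm{WK}[1]$ is the evidence against polynomial Turing kernels proposed by Hermelin et al.~\cite{hksww}. Tao~\cite{tao} recently showed that the chromatic number and the list chromatic number agree on circular-arc graphs, so both theorems carry over to $k$-choosability.

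The description of colorings by permutations is due to Garey et al.~\cite{gjmp}, and the connection with disjoint paths appears in~\cite{ns,marx}. The difficulty lies in what this description lacks. Every exchange of colors is optional, and nothing is checked until the routes return to the cut. A route may therefore stray in one place and repair the damage in another. The known NP-hardness reductions prevent this by spending new colors on each part of the input, which we cannot afford.

We overcome this in two steps. First, two extra routes suffice to force a choice between two arbitrary constructions. Nesting such choices selects one of $2^d$ permutations with a number of routes polynomial in~$d$, and this gives Theorem~\ref{thm:kernel}. Second, we store $\Theta(k\log k)$ bits in a permutation, and we reuse every auxiliary route in such a way that a stray route can never get back. This gives Theorem~\ref{thm:eth}.

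Some ingredients are classical. Paths that block other paths go back to Even, Itai, and Shamir~\cite{eis}, and the use of a permutation as a store of $k\log k$ bits underlies~\cite{lms}. Our store is a butterfly network followed by its mirror image, as in a Bene\v{s} network~\cite{benes}. We place the gadgets by a greedy argument of the kind used to construct graphs of large girth.

Our routes are vertex-disjoint in an essential way, and the following question remains.

\begin{problem}
Does the problem of finding $k$ edge-disjoint paths between prescribed pairs have a polynomial kernel on interval graphs?
\end{problem}

\section{McConnell's transformation and networks}

We begin with the object that describes the flipped models.

\begin{definition}[Networks]
A \emph{network} on a finite set $P$ of \emph{positions} is a sequence of steps. Each step is either a \emph{switch}, which is a pair of distinct positions, or a \emph{rewiring}, which is a permutation of~$P$. The \emph{width} of the network is $|P|$.

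Initially there is one token on each position. A \emph{run} executes the steps in order. At a switch, the two tokens on it may be exchanged or left alone. At a rewiring $\rho$, the token on each position $p$ must move to $\rho(p)$. A token \emph{returns} if it finishes where it started. The network is \emph{closable} if all tokens return in some run.
\end{definition}

A network on a subset of $P$ is also a network on $P$, leaving the other positions untouched.

\begin{lemma}\label{lem:flip}
Given a network $\net$ of width $k$ with $m$ switches, we can construct in polynomial time a circular-arc graph $G$ and an interval graph $H$ with $k$ pairs of vertices, both with models and both of order $O(k+m)$, such that the following are equivalent:
\begin{enumerate}
\item $\net$ is closable;
\item $G$ is $k$-colorable;
\item the $k$ pairs have a linkage in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
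Let the positions be $[k]$. A rewiring can be moved past a switch by renaming the two positions of the switch. We may thus assume that there is a single rewiring~$\rho$, at the very end. The token starting on $p$ returns exactly when it is on $\rho^{-1}(p)$ after the last switch.

We call the integers $1,\ldots,2k+m$ \emph{events}. For $p\in[k]$, the event $p$ belongs to position~$p$, and the event $k+m+p$ belongs to position $\rho^{-1}(p)$. The event $k+i$ belongs to both positions of the $i$th switch. Any two consecutive events $a<b$ of a position define a \emph{segment} of that position, from $a$ to $b$. In a run, each segment carries one token.

Give the segment from $a$ to $b$ the interval $[a+\frac13,\,b-\frac13]$. Add a set $K=\{v_1,\ldots,v_k\}$ with $I(v_p)=[p,\,k+m+p]$. Form a circle by identifying $0$ with $2k+m+1$, flip the intervals of~$K$, and let $G$ be the graph of the resulting model. Then $K$ is a clique and~\eqref{eq:sharp} holds. The point $\frac12$ lies in exactly $k$ arcs. At each event as many arcs begin as end, so every half-integer point lies in exactly $k$ arcs.

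Call a partition of the segments into $R_1,\ldots,R_k$ a \emph{routing} if, for each $p$, the set $R_p$ is a sequence of segments leading from event $p$ to event $k+m+p$, each beginning where its predecessor ends. At a switch, two segments end and two begin, and a routing matches the former with the latter. Hence routings correspond to runs in which all tokens return.

A routing yields a $k$-coloring of $G$ with classes $R_p\cup\{v_p\}$. Conversely, in a $k$-coloring each color appears at every half-integer point. By~\eqref{eq:sharp}, the segments colored like $v_p$ are disjoint and lie inside $I(v_p)$. They cover all half-integers of $I(v_p)$, so they form a routing as $p$ varies. Thus (1) and (2) are equivalent.

For $H$, give the segment from $a$ to $b$ the interval $[a,b]$, and add the pairs
\[
s_p=[0,p],\qquad t_p=[k+m+p,\;2k+m+1]\qquad(p\in[k]).
\]
A routing yields a linkage. Conversely, the intervals on a path from $s_p$ to $t_p$ cover $[0,2k+m+1]$. Each half-integer in this range lies in exactly $k$ intervals, so each path of a linkage has exactly one of them. The intervals of each path therefore tile the range, and every segment is used. This is a routing.
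\end{proof}

We may also give each position three more events of its own, in three rounds before the first switch. This changes nothing in the proof. Each arc then contains at most one of four fixed points, so no three arcs cover the circle. Our lower bounds for coloring therefore hold for such models as well.

The work is in the next two lemmas, whose proofs occupy Sections~\ref{sec:program} and~\ref{sec:sat}.

\begin{lemma}\label{lem:program}
Let $A\subseteq S_n$ be a nonempty set, given as a list, and let $d=\lceil\log|A|\rceil$. In time polynomial in $n$ and $|A|$ we can construct a network on $[n]\cup Z$, where $Z$ is a set of $O(d(n+d))$ new positions, with the following property. The permutations of $[n]$ produced by the runs in which all tokens of $Z$ return are exactly the members of~$A$.
\end{lemma}

We call this network a \emph{gadget for $A$}, and the positions of $Z$ its \emph{helpers}. A formula in conjunctive normal form is \emph{sparse} if each clause has between one and three literals, on distinct variables, and each variable occurs between one and three times.

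\begin{lemma}\label{lem:sat}
Given a sparse formula with $N$ occurrences of variables, we can construct in polynomial time a network of width $O(N/\log N)$ with $O(N)$ switches that is closable if and only if the formula is satisfiable.
\end{lemma}

The main theorems follow from these lemmas and two known results. The first combines the sparsification lemma with the usual replacement of a variable by a cycle of implications.

\begin{theorem}[\cite{ipz,tovey}]\label{thm:sparse}
Unless the exponential time hypothesis fails, satisfiability of sparse formulas with $N$ occurrences cannot be decided in $2^{o(N)}$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Lemmas~\ref{lem:sat} and~\ref{lem:flip} turn a sparse formula into an equivalent instance of either problem with $O(N)$ vertices and $k=O(N/\log N)$. Since $k\log k=O(N)$, an algorithm with the stated running time contradicts Theorem~\ref{thm:sparse}.
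\end{proof}

\textsc{Set Cover} asks whether $[n]$ is the union of at most $\kappa$ members of a given family~$\mathcal F$.

\begin{theorem}[\cite{dls,hksww}]\label{thm:cover}
\textsc{Set Cover} parameterized by $n$ is $\mathrm{WK}[1]$-complete, and it has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
We give a polynomial-time reduction from \textsc{Set Cover} with $k=n^{O(1)}$. Such a reduction transfers $\mathrm{WK}[1]$-hardness by definition. It also transfers the absence of a polynomial kernel, because \textsc{Set Cover} is NP-hard and our problems are in NP~\cite{bty}.

We may assume $1\le\kappa\le n$ and $1\le|\mathcal F|\le 2^n$. Take the positions $[n]\times\mathbb Z_{n+1}$. For $S\subseteq[n]$, let $\sigma_S$ send $(i,j)$ to $(i,j+1)$ when $i\in S$, and fix it otherwise. Put
\[
A=\{\sigma_S\mid S\in\mathcal F\},\qquad A_i=\{\sigma_{\{i\}}^{-j}\mid j\in[n]\}\quad(i\in[n]).
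\]
Concatenate $\kappa$ gadgets for $A$ and one gadget for each $A_i$, with pairwise disjoint sets of helpers. By Lemma~\ref{lem:program}, the width is $O(n^4)$.

A helper is touched by one gadget only. If all tokens return, each gadget thus returns its own helper tokens, and so performs a member of its set. Consequently, the network is closable if and only if there are $F_1,\ldots,F_\kappa\in\mathcal F$ and $j_1,\ldots,j_n\in[n]$ such that
\[
|\{\ell\mid i\in F_\ell\}|\equiv j_i\pmod{n+1}\qquad\text{for all } i\in[n].
\]
The left side lies between $0$ and $n$, so a suitable $j_i$ exists exactly when $i$ is covered. Lemma~\ref{lem:flip} completes the reduction.
\end{proof}

\section{Proof of Lemma~\ref{lem:program}}\label{sec:program}

In this section a network comes with a list of distinct positions $p_1,\ldots,p_r$, its \emph{terminals}. It \emph{routes} $\sigma\in S_r$ if, in some run, the token starting on $p_u$ finishes on $p_{\sigma(u)}$ for every $u\in[r]$. Nothing is required of the other tokens. Whenever terminals are appended to the list, $\sigma^+$ denotes the extension of $\sigma$ that fixes them.

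\begin{lemma}\label{lem:choice}
Let $\net_0$ and $\net_1$ be networks on the same set $P$ with the same $r$ terminals. There is a network $\net$ of width $|P|+2r+3$ with $r+2$ terminals such that, for every $\sigma\in S_r$, the network $\net$ routes $\sigma^+$ if and only if $\net_0$ or $\net_1$ routes $\sigma$. It consists of one copy each of $\net_0$ and $\net_1$ and $O(r)$ further steps.
\end{lemma}
\begin{proof}
Let $p_1,\ldots,p_r$ be the terminals in $P$. Add positions $a_1,\ldots,a_r$, $b_1,\ldots,b_r$, $g_0$, $g_1$, and~$z$. The new terminals are $a_1,\ldots,a_r,g_0,g_1$. The network has nine phases.
\begin{center}
\begin{tabular}{cl}
(1) & the switches $\{g_0,z\}$ and then $\{g_1,z\}$\\
(2) & for $u=1,\ldots,r$ in turn, the switches $\{a_u,g_0\}$ and then $\{g_0,p_u\}$\\
(3) & the network $\net_0$\\
(4) & the switches $\{p_u,b_u\}$ for $u\in[r]$\\
(5) & the switches $\{a_u,p_u\}$ for $u\in[r]$\\
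(6) & the network $\net_1$\\
(7) & for $u=1,\ldots,r$ in turn, the switches $\{p_u,g_1\}$ and then $\{g_1,b_u\}$\\
(8) & the switches $\{g_0,z\}$ and then $\{g_1,z\}$\\
(9) & the rewiring that exchanges $a_u$ and $b_u$ for every $u\in[r]$
\end{tabular}
\end{center}
Let $c_u$ be the token starting on $a_u$. Let $\gamma_0$ and $\gamma_1$, the \emph{guards}, be the tokens starting on $g_0$ and~$g_1$.

Suppose that $\net_0$ routes $\sigma$. Exchange at the first switch of phases (1) and (8) and at all switches of phases (2) and (4), and use a suitable run of $\net_0$. If $\net_1$ routes $\sigma$, exchange instead at the second switch of phases (1) and (8) and at all switches of phases (5) and (7), and use a suitable run of $\net_1$. In either case no other switch is used, and $\net$ routes~$\sigma^+$.

For the converse, fix a run that routes $\sigma^+$. We first claim that
\begin{equation}\label{eq:idle}
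\text{no exchange takes place in phase (2), or none takes place in phase (7).}
\end{equation}
Between phases (1) and (8), the position $z$ is untouched, $g_0$ is touched only in phase (2), and $g_1$ only in phase (7). Every switch of phase (2) contains $g_0$, and no other position occurs twice in that phase. Hence a token that leaves $g_0$ in phase (2) is not on $g_0$ when phase (8) begins. The same holds for $g_1$ and phase~(7).

Since $\gamma_0$ returns, it is on $g_0$ or $z$ when phase (8) begins. Consider where it is after phase~(1).
\begin{itemize}
\item It cannot be on $g_1$. It would stay there until phase (7), which involves neither $g_0$ nor~$z$.
\item If it is on $g_0$, then it cannot reach $z$ before phase (8). It is therefore still on $g_0$ at that time, and there is no exchange in phase (2).
\item If it is on $z$, then $\gamma_1$ is on $g_1$ and stays there until phase (7). To return, $\gamma_1$ must be on $g_0$, $g_1$, or $z$ when phase (8) begins. Of these, phase (7) involves only $g_1$. Hence there is no exchange in phase (7).
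\end{itemize}
This verifies Claim~\eqref{eq:idle}. Note that $c_u$ is on $b_{\sigma(u)}$ at the end of phase (7).

Suppose that there is no exchange in phase (2). The last opportunity for $c_u$ to leave $a_u$ before the rewiring is phase (5), so $c_u$ starts phase (6) on $p_u$. After phase (6), the tokens $c_1,\ldots,c_r$ must occupy $p_1,\ldots,p_r$ in some order, as they have yet to reach the positions~$b_v$. In phase (7), a token on $p_v$ can reach $b_w$ only if $w\ge v$. The resulting map $v\mapsto w$ is a permutation of $[r]$, and so it is the identity. Thus $c_u$ ends phase (6) on $p_{\sigma(u)}$, and $\net_1$ routes~$\sigma$.

Suppose now that there is no exchange in phase (7). Then $c_u$ reaches $b_{\sigma(u)}$ in phase (4), and so it ends phase (3) on $p_{\sigma(u)}$. It must have entered $P$ in phase (2), and it ends that phase on some $p_v$ with $v\ge u$. Again the map $u\mapsto v$ is a permutation, hence the identity. Thus $\net_0$ routes~$\sigma$.
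\end{proof}

The lemma adds only two terminals, whatever the value of~$r$. This allows it to be nested.

\begin{proof}[Proof of Lemma~\ref{lem:program}]
Repeat members of $A$ to obtain a list of length $2^d$. By induction on~$i$, we construct for each of its $2^{d-i}$ consecutive sublists of length $2^i$ a network with $n+2i$ terminals. For $\sigma\in S_n$, it routes $\sigma^+$ if and only if $\sigma$ is in the sublist. For $i=0$, take a single rewiring on $n$ positions. For $i>0$, apply Lemma~\ref{lem:choice} to the networks of the two halves. All networks of one level can be built on the same positions with the same terminals.

The final network has $O(2^d(n+d))$ steps, and its width is
\[
n+\sum_{i=0}^{d-1}\bigl(2(n+2i)+3\bigr)=n+O(d(n+d)).
\]
Append the switches of a bubble sort on its nonterminal positions. These can perform every permutation of those positions, and they touch no terminal. Identify the first $n$ terminals with $[n]$, and let $Z$ consist of all other positions.

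If all tokens of $Z$ return, then the run routes $\sigma^+$ for some $\sigma\in S_n$, and hence $\sigma\in A$. Conversely, for $\sigma\in A$, take a run that routes $\sigma^+$. It leaves the nonterminal tokens on nonterminal positions, and the appended switches can send each of them home.
\end{proof}

\section{Proof of Lemma~\ref{lem:sat}}\label{sec:sat}

Let $B$ be the incidence graph of the formula. It is a simple bipartite graph on the variables and the clauses, with $N$ edges and degrees between one and three.

Each vertex $v$ of $B$ receives a gadget from Lemma~\ref{lem:program}. The gadget acts on one pair of positions for each edge at~$v$, and exchanging a pair stands for the value ``true'' on that edge. The gadget of a variable allows exchanging all of its pairs or none. The gadget of a clause allows exchanging exactly those sets of pairs that satisfy the clause. Only finitely many different gadgets arise. After adding unused positions, all have the same constant number $h$ of helpers.

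The \emph{ports} of $v$ are its pairs, called \emph{edge ports}, and its $h$ helpers, called \emph{helper ports}. The two ends of an edge share its port. If all ports were placed on different positions, the network would be correct but would have width $\Theta(N)$. We will use a typical position for $\Theta(\log N)$ ports.

Put $\Delta=2h+12$. Let $D$ be the largest integer such that
\[
D^2\,2^D\beta\le N,\qquad\text{where }\beta=\Delta^{8D+1},
\]
and put $M=\lceil 25N/D^2\rceil$. We may assume that $N$ is large, so that $D=\Theta(\log N)$.

The gadgets are executed in $2D$ \emph{slots}. Variables use slots $1,\ldots,D$ and clauses use the others. An edge has \emph{type} $(a,b)\in[D]^2$ if its variable is in slot $a$ and its clause is in slot $2D+1-b$.

\begin{proposition}\label{prop:slots}
We can assign the slots in polynomial time so that each type has at most $M$ edges and each slot has at most $DM$ vertices.
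\end{proposition}
\begin{proof}
Distribute the variables evenly. At most $3\lceil N/D\rceil\le 6N/D$ edges then have their variable in any one slot. Place the clauses one at a time, and call a type \emph{full} if it already has at least $24N/D^2$ edges. For each $a$, at most $D/4$ types $(a,b)$ are full. A clause has at most three edges, so there is a $b$ for which none of them would get a full type; use it. No type ends with more than $24N/D^2+3\le M$ edges. The bound on the slots follows, since every vertex has an edge.
\end{proof}

Edge ports will be stored in hypercubes. A \emph{pair in direction $a$} consists of two points of $\{0,1\}^D$ that differ exactly in coordinate~$a$. The following property makes the two gadgets of an edge agree.

\begin{proposition}\label{prop:cube}
For $a\in[D]$, let each of $\omega_a$ and $\rho_a$ exchange some set of pairs in direction~$a$. Performing $\omega_1,\ldots,\omega_D,\rho_D,\ldots,\rho_1$ in this order gives the identity if and only if $\omega_a=\rho_a$ for all~$a$.
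\end{proposition}
\begin{proof}
Sufficiency is clear. For necessity, follow the token starting on $y$. Let it be on $y'$ just after $\omega_1$ and on $y''$ just before $\rho_1$. The steps in between preserve the first coordinate, so $y'$ and $y''$ agree there. Both agree with $y$ in all other coordinates, because the token starts and ends on~$y$. Thus $y'=y''$. It follows that the steps in between give the identity and that $\rho_1=\omega_1^{-1}=\omega_1$. Repeat with the next coordinate.
\end{proof}

Positions are grouped into \emph{blocks}. In each slot, some disjoint pairs inside the blocks are \emph{active}. There are three kinds of blocks.
\begin{itemize}
\item A \emph{cube} is a copy of $\{0,1\}^D$, labeled by an integer \emph{shift} $\delta$ with $|\delta|<D$. In slot $a\le D$, its pairs in direction $a$ are active. In slot $2D+1-b$, where $b\in[D]$, its pairs in direction $b-\delta$ are active, provided that $b-\delta\in[D]$.
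\item A \emph{private pair} belongs to one edge of $B$. It is active in the slots of the two ends of that edge.
\item A \emph{single} is one position.
\end{itemize}
A \emph{layout} places the ports as follows. The port of an edge of type $(a,b)$ lies on its private pair or on a pair in direction $a$ of a cube with shift $b-a$, and distinct edges get distinct pairs. Each helper port lies on a single, and the helper ports in one slot get distinct singles.

An edge port is active in the slots of both its ends, and the gadgets of one slot act on disjoint positions. The \emph{network of the layout} executes the gadgets slot by slot.

A \emph{walk} is a sequence of positions $p_s,p_{s+1},\ldots,p_{s'}$, with $0\le s<s'\le 2D$, such that one of the following holds in each slot $t$ with $s<t\le s'$:
\begin{enumerate}
\item $p_{t-1}=p_t$;
\item $\{p_{t-1},p_t\}$ is active in slot $t$;
\item $p_{t-1}$ and $p_t$ lie on different ports of one gadget in slot $t$.
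\end{enumerate}
A step of the third kind is a \emph{jump}. Only jumps can change the block. In any run, the positions of a token at the boundaries of the slots form a walk. A layout is \emph{safe} if no walk containing a jump starts and ends in the same block.

\begin{lemma}\label{lem:correct}
Suppose that a layout is safe and places all edge ports in cubes. Then its network is closable if and only if the formula is satisfiable.
\end{lemma}
\begin{proof}
In each cube, the variables act on the directions in increasing order, and then the clauses act on them in decreasing order. This is the order in Proposition~\ref{prop:cube}.

Given a satisfying assignment, let every gadget return its helper tokens and exchange the ports of those edges whose variable is true. The gadgets allow this, and all tokens return by Proposition~\ref{prop:cube}.

Conversely, consider a run in which all tokens return. By safety, no token jumps. Every gadget therefore returns its helper tokens, and by Lemma~\ref{lem:program} it performs one of its allowed permutations. By Proposition~\ref{prop:cube}, each edge port is exchanged by its variable if and only if it is exchanged by its clause. Set a variable to true when it exchanges its ports. This satisfies every clause.
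\end{proof}

It remains to find a safe layout on few positions. As \emph{shared} blocks we provide
\[
\lfloor M/2^{D-1}\rfloor+2\beta+1\ \text{ cubes of each shift},\qquad\text{and}\qquad hDM+\beta+1\ \text{ singles}.
\]

\begin{lemma}\label{lem:safe}
A safe layout that uses only the shared blocks can be found in polynomial time.
\end{lemma}
\begin{proof}
We start with each port in a private block: a private pair for an edge port, and a new single for a helper port. This layout is safe. Indeed, the block between two consecutive jumps of a walk carries a port of both gadgets, so the first gadget is a variable and the second is a clause. A walk therefore has at most two jumps. A single jump changes the block. Suppose that a walk jumps at $u$, then at $v$, and ends in its initial block. Both the initial and the middle block then belong to the edge $uv$. But $B$ is simple, and the first jump changes the port, a contradiction.

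We move the ports to shared blocks one at a time, discarding their private blocks and preserving safety. To choose the destination, we define a graph $X$ from the current layout. Its nodes are the vertices of $B$ and the pairs $(p,t)$, where $p$ is a position and $0\le t\le 2D$. We call $(p,t)$ a node of the block of~$p$. The edges are as follows.
\begin{itemize}
\item The nodes $(p,t-1)$ and $(p',t)$ are adjacent if $p=p'$ or $\{p,p'\}$ is active in slot~$t$.
\item A vertex $v$ in slot $t$ is adjacent to $(p,t-1)$ and $(p,t)$ for every position $p$ on its ports.
\end{itemize}
The maximum degree of $X$ is at most $\Delta$. A ball of radius $8D$ thus has at most $\beta$ nodes, and it meets at most $\beta$ blocks.

A walk gives a route of length at most $4D$ in $X$, on which each jump passes through its gadget. Any two nodes $(p,t)$ and $(p',t')$ of one block are also joined by a route of length at most $4D$ inside that block. To see this, go back to $(p,0)$, use the first $D$ slots to reach $(p',D)$, and continue to $(p',t')$.

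Let $f$ be the next port to be moved. We choose a shared block $\Gamma$ with room for $f$ such that
\begin{equation}\label{eq:far}
\text{no node of $\Gamma$ is within distance $8D$ in $X$ of a vertex having $f$ as a port.}
\end{equation}
Such a block exists. If $f$ is an edge port of type $(a,b)$, condition~\eqref{eq:far} excludes at most $2\beta$ cubes. Only edges of this type use direction $a$ in the cubes of shift $b-a$, so at most $M/2^{D-1}$ of these cubes have no room. If $f$ is a helper port, condition~\eqref{eq:far} excludes at most $\beta$ singles, and at most $hDM$ singles are taken in its slot.

Move $f$ to $\Gamma$, and suppose for contradiction that the new layout is not safe. Take a shortest walk that witnesses this. It begins and ends with a jump. The blocks $\Gamma_0,\Gamma_1,\ldots,\Gamma_r=\Gamma_0$ that it visits are distinct, apart from the first and the last.

Some jump uses $f$, since otherwise the walk exists in the old layout. Hence $\Gamma$ is among the visited blocks. Exactly one jump enters $\Gamma$ and exactly one leaves it; they coincide if $r=1$. No other jump uses $f$. There are two cases.
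\begin{itemize}
\item Case 1, the walk both enters and leaves $\Gamma$ through $f$. Replace all its positions in $\Gamma$ by one fixed position of the old private block of $f$. This gives a walk in the old layout that contains a jump and ends in its initial block, contradicting safety.
\item Case 2, one passage is through $f$, at a gadget $v$, and the other is through a port $f'\ne f$. Follow the walk from $v$ in the direction away from $\Gamma$, until $\Gamma$ is reached through $f'$. If $\Gamma\ne\Gamma_0$, pass on the way from one end of the walk to the other by a route inside $\Gamma_0$. The whole route has length at most $4D+4D$ and does not use~$f$. It is therefore present in the old graph $X$, contradicting~\eqref{eq:far}.
\end{itemize}
Thus every move preserves safety. There are $O(N)$ moves, and each needs only a breadth-first search in a graph of polynomial size.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sat}]
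Take the network of the layout in Lemma~\ref{lem:safe}. By Lemma~\ref{lem:correct}, it is closable exactly when the formula is satisfiable. It consists of at most $2N$ gadgets of constant size, so it has $O(N)$ switches. Its width is at most
\[
2D\bigl(2M+(2\beta+1)2^D\bigr)+hDM+\beta+1=O\bigl(DM+D\,2^D\beta\bigr)=O(N/D).
\]
Since $D=\Theta(\log N)$, the width is $O(N/\log N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ajkl}
Jungho Ahn, Lars Jaffke, O-joung Kwon, and Paloma T. Lima.
Well-partitioned chordal graphs: obstruction set and disjoint paths.
In \emph{Proceedings of WG}, 2020.

\bibitem{benes}
V\'aclav E. Bene\v{s}.
\emph{Mathematical Theory of Connecting Networks and Telephone Traffic}.
Academic Press, 1965.

\bibitem{bty}
Hans L. Bodlaender, St\'ephan Thomass\'e, and Anders Yeo.
Kernel bounds for disjoint cycles and disjoint paths.
\emph{Theoretical Computer Science}, 412(35):4570--4578, 2011.

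\bibitem{ck}
Yixin Cao and Tomasz Krawczyk.
Characterization of circular-arc graphs: II. McConnell flipping.
arXiv preprint, August 2024.

\bibitem{cgwz}
Juhi Chaudhary, Harmender Gahlawat, Micha\l{} W\l{}odarczyk, and Meirav Zehavi.
Kernels for the disjoint paths problem on subclasses of chordal graphs.
In \emph{Proceedings of IPEC}, 2023.

\bibitem{dls}
Michael Dom, Daniel Lokshtanov, and Saket Saurabh.
Kernelization lower bounds through colors and IDs.
\emph{ACM Transactions on Algorithms}, 11(2), Article 13, 2014.

\bibitem{eis}
Shimon Even, Alon Itai, and Adi Shamir.
On the complexity of timetable and multicommodity flow problems.
\emph{SIAM Journal on Computing}, 5(4):691--703, 1976.

\bibitem{gjmp}
Michael R. Garey, David S. Johnson, Gary L. Miller, and Christos H. Papadimitriou.
The complexity of coloring circular arcs and chords.
\emph{SIAM Journal on Algebraic and Discrete Methods}, 1(2):216--227, 1980.

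\bibitem{hhls}
Pinar Heggernes, Pim van 't Hof, Erik Jan van Leeuwen, and Reza Saei.
Finding disjoint paths in split graphs.
\emph{Theory of Computing Systems}, 57(1):140--159, 2015.

\bibitem{hksww}
Danny Hermelin, Stefan Kratsch, Karolina So\l{}tys, Magnus Wahlstr\"om, and Xi Wu.
A completeness theory for polynomial (Turing) kernelization.
\emph{Algorithmica}, 71(3):702--730, 2015.

\bibitem{ipz}
Russell Impagliazzo, Ramamohan Paturi, and Francis Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{kt}
Frank Kammer and Torsten Tholey.
The $k$-disjoint paths problem on chordal graphs.
In \emph{Proceedings of WG}, 2009.

\bibitem{lms}
Daniel Lokshtanov, D\'aniel Marx, and Saket Saurabh.
Slightly superexponential parameterized problems.
\emph{SIAM Journal on Computing}, 47(3):675--702, 2018.

\bibitem{marx}
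D\'aniel Marx.
A short proof of the NP-completeness of circular arc coloring.
Manuscript, 2003.

\bibitem{mcconnell}
Ross M. McConnell.
Linear-time recognition of circular-arc graphs.
\emph{Algorithmica}, 37(2):93--147, 2003.

\bibitem{ns}
Sridhar Natarajan and Alan P. Sprague.
Disjoint paths in circular arc graphs.
\emph{Nordic Journal of Computing}, 3(3):256--270, 1996.

\bibitem{tao}
Rongchuan Tao.
List colouring of circular-arc graphs.
arXiv:2611.20947, 2026.

\bibitem{tovey}
Craig A. Tovey.
A simplified NP-complete satisfiability problem.
\emph{Discrete Applied Mathematics}, 8(1):85--89, 1984.

\bibitem{wz}
Micha\l{} W\l{}odarczyk and Meirav Zehavi.
Planar disjoint paths, treewidth, and kernels.
In \emph{Proceedings of FOCS}, 2023.

\end{thebibliography}

\end{document}
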